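# A cross-ratio proof of the rigidity of the Euler class under the mapping class group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bargagnati, Bertolotti, Capovilla and Milizia proved that, among the degree-two bounded classes of a closed surface group represented by continuous boundary cocycles, the Euler class spans the only nonzero finite-dimensional subspace invariant under the mapping class group. We give a short proof. If a lift of a simple closed geodesic separates two points at infinity from two others, then iterating the Dehn twist drives their cross-ratio to 1. By compactness, the cocycles in question are then locally constant in each variable. The same argument applies to finite-index subgroups and to functions that are not cocycles.

## 1. Introduction

### Setting

Let $\Sigma=\Gamma\backslash\mathbb H$ be a closed connected oriented hyperbolic surface, and let $\mathrm{Mod}(\Sigma)$ be its orientation-preserving mapping class group. Let $T$ be the space of ordered triples of distinct points of the circle $S=\partial\mathbb H$. It has two components, distinguished by the orientation cocycle $\mathrm{Or}\colon T\to\{\pm1\}$.

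We use three textbook facts; see [FM] for the last two.

* **(F1)** The group $\mathrm{Isom}(\mathbb H)=\mathrm{PGL}_2(\mathbb R)$ acts simply transitively on $T$, and its orbit maps are homeomorphisms. Hence the $\Gamma$-translates of some compact set cover $T$.
* **(F2)** Any lift of a homeomorphism between closed hyperbolic surfaces extends continuously to a homeomorphism between the circles at infinity.
* **(F3)** Some finite family of simple closed geodesics *fills* $\Sigma$, that is, cuts it into polygons.

Let $C$ be the space of continuous $\Gamma$-invariant functions $T\to\mathbb R$, with the supremum norm. Given $\varphi\in\mathrm{Mod}(\Sigma)$, let $h\colon S\to S$ be the boundary map of a lift of a representative. It induces the automorphism $\varphi_*(\gamma)=h\gamma h^{-1}$ of $\Gamma$. The formula
$$(\varphi f)(x,y,z)=f(h^{-1}x,h^{-1}y,h^{-1}z)$$
defines an isometric action of $\mathrm{Mod}(\Sigma)$ on $C$. This action fixes $\mathrm{Or}$ and preserves the subspace $Z\subset C$ of alternating cocycles.

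Real bounded cohomology $H_b^*(\Gamma)$ is computed by bounded invariant functions on the powers of $\Gamma$. A mapping class $\varphi$ acts on it by precomposition with $\varphi_*^{-1}$. Let $\mu$ be the Lebesgue probability measure on $S$. By Burger and Monod [BM, Theorem 2 and Example 4], the map
$$\Phi(f)=\Big[(\gamma_0,\gamma_1,\gamma_2)\mapsto\int_{S^3}f(\gamma_0x_0,\gamma_1x_1,\gamma_2x_2)\,d\mu^3\Big]$$
is an isomorphism from the space of invariant alternating $L^\infty$ cocycles on $S^3$ onto $H^2_b(\Gamma)$. Following [BBCM], we use this identification to define
$$CH_b^2(\Gamma)=\Phi(Z).$$
The bounded Euler class $e$ is a nonzero multiple of $\Phi(\mathrm{Or})$.

### Known results

The main theorem of [BBCM] and its consequences are as follows. De Rham classes and quasimorphisms are defined in Section 4.

**Theorem A** ([BBCM, Theorem 4]). *The only nonzero finite-dimensional $\mathrm{Mod}(\Sigma)$-invariant subspace of $CH^2_b(\Gamma)$ is $\mathbb Re$.*

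**Corollary** ([BBCM, Theorems 1 and 3, Corollary 2]).

1. *The same holds in the span of the de Rham classes of all hyperbolic metrics on $\Sigma$.*
2. *In the span of all de Rham quasimorphisms, the only nonzero finite-dimensional $\mathrm{Aut}(\Gamma)$-invariant subspace is $\mathrm{Hom}(\Gamma,\mathbb R)$. In particular, no nonzero element of this span is fixed.*

These results are analogues of Hase's results on Brooks quasimorphisms of free groups [H]. Continuity matters: Fournier-Facio and Wade [FW] construct an infinite-dimensional space of $\mathrm{Aut}(\Gamma)$-invariant homogeneous quasimorphisms. More recently, Frigerio and Hadžiosmanović [FH] showed that the mapping class orbit of the bounded area class of a metric of nonconstant negative curvature has infinite-dimensional span. I know of no proof of Theorem A other than the original one.

### What is new

We give a shorter proof, which establishes the following stronger statement.

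**Theorem B.** *Let $\tau_1,\dots,\tau_k$ be Dehn twists about simple closed geodesics $\sigma_1,\dots,\sigma_k$ that fill $\Sigma$, and let $f\in C$. Suppose that for each $i$ the sequence $(\tau_i^nf)_{n\ge1}$ has a uniformly convergent subsequence. Then $f$ is constant on each component of $T$.*

It follows that Theorem A holds for every subgroup containing a nonzero power of each $\tau_i$, and in particular for every finite-index subgroup.

The ideas of iterating twists, of using finite dimension to control the iterates, and of using a filling family come from [BBCM]. That proof tries to place the three points of a triple in three different "affected regions" of an earthquake, so that the twisted triples converge in $T$. Passing from such special triples to all triples takes five further lemmas [BBCM, Lemmas 4.1–4.5]. They consist of a dichotomy for geodesic rays, a visual-angle estimate, a choice of central plate, an open-and-closed argument comparing two earthquakes, and a density argument.

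The new step is to let the twisted triples diverge in $T$ and to compare them in the compact quotient $\Gamma\backslash T$ by their cross-ratio. A single separating line then suffices, and local finiteness supplies such a line for every triple. There are no cases and no exceptional triples.

Section 2 contains the whole argument. Sections 3 and 4 give the routine translation into bounded cohomology and quasimorphisms. No result of [BBCM] is used.

## 2. Proof of Theorem B

A geodesic line *separates* two subsets of $S$ if they lie in different open arcs bounded by its endpoints.

**Lemma 1.** *Let $\tau$ be a Dehn twist about a simple closed geodesic $\sigma$. Let $f\in C$, and suppose that $(\tau^nf)_{n\ge1}$ has a uniformly convergent subsequence. If $y\ne z$ and a lift $L$ of $\sigma$ separates $\{x,x'\}$ from $\{y,z\}$, then*
$$f(x,y,z)=f(x',y,z).$$

*Proof.* Use the upper half-plane, with $L$ the imaginary axis and $y,z<0<x,x'$. The stabiliser of $L$ in $\Gamma$ is generated by $c(w)=\lambda w$ for some $\lambda>1$.

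Take the twist to be supported in a collar of $\sigma$, and remove all lifts of this collar from $\mathbb H$. Let $U_-$ and $U_+$ be the remaining components that adjoin the collar of $L$ on the left and on the right. Both are $c$-invariant. By the definition of a twist, the lift of $\tau$ that is the identity on $U_-$ equals $c^{\pm1}$ on $U_+$. Reflecting our coordinates in the unit circle if necessary, we may assume that it equals $c$. Its boundary map $h$ fixes $0$ and $\infty$ and is increasing on $\mathbb R$.

No component of $\Sigma\setminus\sigma$ is a disc or an annulus, so each of $U_\pm$ is preserved by a hyperbolic element whose axis is not $L$. Hence $U_-$ accumulates at some real $a<0$, and $U_+$ at some real $b>0$. Multiplying these points by powers of $\lambda$, we arrange that $a<y,z$ and $b<x,x'$. We have $h^n(a)=a$ and $h^n(b)=\lambda^nb$. Writing $x_n=h^n(x)$, and likewise for the other points, we get by monotonicity
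$$a<y_n,z_n<0,\qquad x_n,x_n'>\lambda^nb .$$
So the Möbius map $M_n$ taking $(x_n,y_n,z_n)$ to $(1,0,\infty)$ satisfies
$$M_n(x_n')=\frac{x_n'-y_n}{x_n'-z_n}\cdot\frac{x_n-z_n}{x_n-y_n}\longrightarrow 1. \tag{1}$$

By the hypothesis and (F1), we can pass to a subsequence and choose $\gamma_n\in\Gamma$ such that
$$\tau^nf\to f_\infty\in C\ \text{ uniformly},\qquad t_n:=\gamma_n(x_n,y_n,z_n)\to t\in T.$$
The maps $\gamma_nM_n^{-1}$ then converge to the Möbius map taking $(1,0,\infty)$ to $t$. By (1),
$$t_n':=\gamma_n(x_n',y_n,z_n)=\gamma_nM_n^{-1}\big(M_n(x_n'),0,\infty\big)\longrightarrow t$$
as well. Since $\tau^nf$ is $\Gamma$-invariant,
$$f(x,y,z)=(\tau^nf)(t_n),\qquad f(x',y,z)=(\tau^nf)(t_n').$$
Both right-hand sides tend to $f_\infty(t)$. ∎

*Proof of Theorem B.* Fix $(x,y,z)\in T$. The lifts of the $\sigma_i$ form a locally finite family of lines that cuts $\mathbb H$ into bounded polygons. Use the disc model, centred at a point $o$ lying on none of these lines.

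The ray from $o$ to $x$ meets each line at most once and cannot stay in one polygon, so it crosses infinitely many lines. Each of them cuts off, on the side away from $o$, an open arc containing $x$. By local finiteness their distances from $o$ tend to infinity, so the lengths of these arcs tend to zero. Thus some line separates a neighbourhood of $x$ from $\{y,z\}$. By Lemma 1, $f(\cdot,y,z)$ is constant near $x$.

Permuting the variables of $f$ preserves the hypothesis, so $f$ is locally constant in each variable separately. It is therefore constant on every product of three disjoint open arcs, and hence on each component of $T$. ∎

## 3. Proof of Theorem A

We need to know that $\Phi$ is equivariant on $Z$. This follows from the classical prism identity, used in this setting by Barge and Ghys [BG]; compare also [BI].

By a *cocycle on a $\Gamma$-set $Y$* we mean a bounded $\Gamma$-invariant function $F\colon Y^3\to\mathbb R$ with $\delta F=0$ everywhere. For $p\in Y$, put
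$$F_p(\gamma_0,\gamma_1,\gamma_2)=F(\gamma_0p,\gamma_1p,\gamma_2p).$$

**Lemma 2.** *The class $[F_p]\in H^2_b(\Gamma)$ does not depend on $p$.*

*Proof.* Given $p,q\in Y$, write $p_i=\gamma_ip$ and $q_i=\gamma_iq$. The cochain
$$\beta(\gamma_0,\gamma_1)=F(p_0,q_0,q_1)-F(p_0,p_1,q_1)$$
is bounded and invariant. Expanding
$$\delta F(p_0,q_0,q_1,q_2)-\delta F(p_0,p_1,q_1,q_2)+\delta F(p_0,p_1,p_2,q_2)=0$$
gives $F_q-F_p=\delta\beta$. ∎

Extend $f\in Z$ by zero to $S^3$. The extension is a Borel cocycle on $S$, because $\delta f$ is alternating and so also vanishes on quadruples with a repeated entry. Integration in each variable extends $f$ further to a cocycle on the set of Borel probability measures on $S$. Applying Lemma 2 to $\mu$ and a point mass gives
$$\Phi(f)=[f_\xi]\qquad\text{for every }\xi\in S. \tag{2}$$
If $h$ is a boundary map of $\varphi\in\mathrm{Mod}(\Sigma)$, then
$$(\varphi f)_{h\xi}(\gamma_0,\gamma_1,\gamma_2)=f_\xi(\varphi_*^{-1}\gamma_0,\varphi_*^{-1}\gamma_1,\varphi_*^{-1}\gamma_2).$$
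Hence $\Phi\colon Z\to CH_b^2(\Gamma)$ is an equivariant isomorphism. In particular, $\mathbb Re$ is invariant.

*Proof of Theorem A.* Take twists $\tau_i$ about a filling family. Let $G\le\mathrm{Mod}(\Sigma)$ be any subgroup containing powers $\tau_i^{r_i}$ with $r_i\ge1$, for instance $\mathrm{Mod}(\Sigma)$ itself. Let $V\subset Z$ be a finite-dimensional $G$-invariant subspace, and let $f\in V$.

The action is isometric, so each sequence $(\tau_i^{r_in}f)_{n\ge1}$ is bounded in $V$ and has a convergent subsequence. By Theorem B, $f$ is constant on each component of $T$. Since $f$ is alternating, it is a multiple of $\mathrm{Or}$. Thus $\Phi(V)\subset\mathbb Re$. ∎

## 4. Proof of the Corollary

Let $m$ be any hyperbolic metric on $\Sigma$, with universal cover $\mathbb H_m$, and fix $p\in\mathbb H_m$. We use the same letter for a differential form and its lift.

### De Rham classes

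Let $\omega$ be a 2-form on $\Sigma$. For three points of $\mathbb H_m\cup\partial\mathbb H_m$, let $F$ be the integral of $\omega$ over the geodesic triangle they span, oriented by the order of the vertices. Degenerate triangles contribute zero. Then $F$ is invariant and bounded by $\pi\|\omega\|_\infty$. It is a cocycle, because the signed indicator functions of the four triangles spanned by four points cancel almost everywhere. (In the Klein model these are Euclidean triangles.)

The *de Rham class* of $(m,\omega)$ is $\Psi_m(\omega)=[F_p]$, as introduced in [BG].

Fix an ideal triangle $\Delta$ with vertex triple $t_0$. For every isometry $g$ we have $F(gt_0)=\int_\Delta g^*\omega$, which is continuous in $g$ by dominated convergence. By (F1), $F$ is therefore continuous on distinct ideal triples.

Applying (F2) to the identity of $\Sigma$ gives a $\Gamma$-equivariant homeomorphism $j\colon S\to\partial\mathbb H_m$. The pull-back $f=j^*F$ lies in $Z$. By (2) and Lemma 2,
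$$\Phi(f)=[F_{j\xi}]=[F_p]=\Psi_m(\omega).$$
So every de Rham class lies in $CH^2_b(\Gamma)$. The area form gives $f=\pi\,\mathrm{Or}$, so $e$ is itself a de Rham class. Part 1 now follows from Theorem A.

### De Rham quasimorphisms

Let $\alpha$ be a 1-form on $\Sigma$. The *de Rham quasimorphism* $q^m_\alpha$ sends $\gamma\neq1$ to the integral of $\alpha$ over the closed $m$-geodesic representing $\gamma$, and sends $1$ to $0$.

For a homogeneous quasimorphism $q$, set $\hat q(\gamma_0,\gamma_1)=q(\gamma_0^{-1}\gamma_1)$ and $Dq=[\delta\hat q]\in H^2_b(\Gamma)$. The linear map $D$ is $\mathrm{Aut}(\Gamma)$-equivariant, its kernel is $\mathrm{Hom}(\Gamma,\mathbb R)$, and its image vanishes in ordinary cohomology [Fr, Section 2.3].

Let $u(\gamma_0,\gamma_1)$ be the integral of $\alpha$ along the geodesic segment from $\gamma_0p$ to $\gamma_1p$. By Stokes' theorem, $\delta u$ represents $\Psi_m(d\alpha)$. For $\gamma\neq1$, choose $p'$ on its axis and apply Stokes' theorem to the quadrilateral $p,\gamma p,\gamma p',p'$, viewed as a sum of two triangles. Two sides cancel by invariance, leaving
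$$|u(1,\gamma)-q^m_\alpha(\gamma)|\le2\pi\|d\alpha\|_\infty .$$
Therefore $Dq^m_\alpha=\Psi_m(d\alpha)$.

Now let $W\ne0$ be a finite-dimensional $\mathrm{Aut}(\Gamma)$-invariant subspace of the span of the de Rham quasimorphisms. By part 1, $D(W)\subset\mathbb Re$. The area form is not exact, so $e$ is nonzero in ordinary cohomology. Hence $D(W)=0$, that is, $W\subset\mathrm{Hom}(\Gamma,\mathbb R)$.

Poincaré duality identifies $\mathrm{Hom}(\Gamma,\mathbb R)$ with $H_1(\Sigma;\mathbb R)$, equivariantly for $\mathrm{Mod}(\Sigma)$. The twist about a curve $s$ acts by $v\mapsto v\pm\langle v,[s]\rangle[s]$, where $\langle\cdot,\cdot\rangle$ is the intersection form. The nonseparating simple closed curves form a single mapping class orbit, and their classes span homology [FM]. Given $0\ne v\in W$, choose such a curve $s$ with $\langle v,[s]\rangle\ne0$. Then $[s]\in W$, and so $W=\mathrm{Hom}(\Gamma,\mathbb R)$.

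Conversely, $\mathrm{Hom}(\Gamma,\mathbb R)$ is invariant and consists of the de Rham quasimorphisms of closed 1-forms. Its dimension is at least four, so there is no invariant line and hence no nonzero fixed vector. This proves part 2. ∎
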